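\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tw}{\operatorname{tw}}

\begin{document}

\title{The Growth of Markov Width in Binary Graph Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Markov width of a graph is the largest degree needed in a Markov basis of its binary graph model. It is at most four for graphs of tree width two. We determine its maximal growth for every larger tree width, up to a constant factor in the exponent: for $3\le k<n$, the largest Markov width of an $n$-vertex graph of tree width at most $k$ is $2^{\Theta(nk\min\{k,\log n\})}$. The answer for planar graphs is $2^{\Theta(n\log n)}$, and the complete graph has Markov width $2^{\Theta(n^2\log n)}$. The largest Markov width of $K_{m,n}$, as $n$ varies, is $2^{2^{\Theta(m\log m)}}$. Finally, deleting one edge can nearly square the Markov width. These results disprove all four conjectures in Develin and Sullivant's paper on the subject.
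\end{abstract}

\section{Introduction and Definitions}

To test whether a contingency table fits a hierarchical model, one compares it with random tables that have the same marginals. Diaconis and Sturmfels \cite{DiS} generate such tables by a random walk whose steps come from a Markov basis. It is therefore important to know how large these steps must be. We study this question for binary tables whose marginals are prescribed by the edges of a graph.

Let $G=(V,E)$ be a graph. A {\bf row} is an element of $\{0,1\}^V$, and we identify each vertex with the corresponding coordinate function on rows. A {\bf table} is a finite multiset of rows, regarded as a nonnegative integer vector. Its {\bf degree} is the number of its rows. For an integer vector $w$ indexed by rows and a function $f$ on rows, put
\[ w(f)=\sum_x w(x)f(x). \]
Let $Q(G)$ be the real span of the constant $1$, the vertices, and the products $ab$ with $\{a,b\}\in E$. Two tables $u,v$ have the same $G$-marginals exactly when $u(f)=v(f)$ for all $f\in Q(G)$. We then say that they lie in the same {\bf fiber}. A {\bf move} is an integer vector $w$ with $w(f)=0$ for all $f\in Q(G)$. Its degree is the degree of its positive part.

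\begin{defn}
The {\bf Markov width} $\mu(G)$ is the least integer $D\ge2$ such that any two tables in the same fiber are joined by a sequence of tables whose consecutive differences are moves of degree at most $D$.
\end{defn}

By \cite{DiS}, this is the largest degree of a minimal generator of the toric ideal $I_G$ of the model, whenever that ideal is nonzero.

Develin and Sullivant \cite{DS} introduced this invariant and proved that cycles and the graphs $K_{2,n}$, $n\geq 2$, have Markov width four. They showed that $\mu(K_n)\ge 2n-2$, suspected exponential growth, and made four conjectures \cite[Conjectures 2.4, 2.5, 3.8 and 4.3]{DS}:
\begin{enumerate}
\item[(A)] planar graphs have bounded Markov width, perhaps at most six;
\item[(B)] the Markov width is determined by the tree width;
\item[(C)] $\mu(K_{m,n})\le 2^{\min\{m,n\}}$;
\item[(D)] deleting an edge does not increase the Markov width.
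\end{enumerate}
They noted that (A) and (B) are incompatible. Kr\'al', Norine and Pangr\'ac \cite{KNP} proved that $\mu(G)\le4$ if and only if $G$ has tree width at most two; see also \cite{EKS}. They also proved $\mu(K_n)\ge n^{2-\varepsilon}$ for large $n$, which is the best earlier lower bound that we know. Rauh and Sullivant \cite{RaS} showed that $\mu(K_{3,n})\le12$, and Draisma and Oosterhof \cite{DO} showed by a Noetherianity argument that $\mu(K_{m,n})$ is bounded for each fixed $m$. De Loera and Onn \cite{DLO} proved that Markov bases of three-way tables can be arbitrarily complicated, but there the numbers of levels grow.

Our main theorem covers every tree width beyond the range of \cite{KNP}. Logarithms are to base two, and all implied constants are absolute.

\begin{thm}\label{main}
Let $3\le k<n$.
\begin{enumerate}
\item[(a)] The maximum of $\log\mu(G)$ over graphs with $n$ vertices and tree width at most $k$ is $\Theta(nk\min\{k,\log n\})$.
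\item[(b)] The maximum over planar graphs with $n$ vertices and tree width at most $k$ is $\Theta(n\min\{k,\log n\})$.
\end{enumerate}
\end{thm}

Thus the Markov width jumps from four to exponential between tree widths two and three, even for planar graphs. Both (A) and (B) are false. The next theorem disproves (C) and gives the true order of growth.

\begin{thm}\label{complete}
For $m,n\ge2$ we have:
\begin{enumerate}
\item[(a)] $\log\mu(K_n)$ and $\log\mu(K_{n,n})$ are both $\Theta(n^2\log n)$;
\item[(b)] $\log\log\max_{n'}\mu(K_{m,n'})=\Theta(m\log m)$.
\end{enumerate}
\end{thm}

We will use the following known facts.

\begin{thm}\label{known}
\begin{enumerate}
\item[(a)] {\rm\cite[Corollary 4.2]{DS}} Deleting a vertex or contracting an edge does not increase $\mu$.
\item[(b)] {\rm\cite{DoS,HS}} If $G$ is obtained by gluing $G_1$ and $G_2$ along a common edge, then $\mu(G)=\max\{\mu(G_1),\mu(G_2)\}$.
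\item[(c)] {\rm\cite{Do}} Two tables with the same restriction to each bag of a tree decomposition of $G$ are connected by moves of degree two.
\end{enumerate}
\end{thm}

Section 2 gives explicit planar graphs of tree width three with exponential Markov width, and uses them to disprove (D). Section 3 proves the lower bounds in Theorem~\ref{main}, and Section 4 proves the upper bounds. Section 5 treats complete and complete bipartite graphs.

\section{Graphs of Tree Width Three}

Our lower bounds come from fibers in which some count can change only by multiples of a large number. We first set up the tools for finding such fibers.

\subsection{Faces and Circuits}

\begin{defn}
A {\bf face} of $G$ is a nonempty set of rows which is the zero set of a nonnegative function in $Q(G)$.
\end{defn}

A nonempty intersection of faces is a face, since we can add the defining functions.

\begin{lem}\label{face}
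Let $X$ be a face of $G$ and let $f$ be a function with values in $\{0,1\}$. Suppose that $w(f)$ is divisible by $D$ for every move $w$ supported on $X$, and is nonzero for at least one. Then $\mu(G)\ge D$.
\end{lem}

\begin{proof}
Let $F\in Q(G)$ define $X$. A table $u$ is supported on $X$ if and only if $u(F)=0$, and this depends only on the fiber of $u$. Take a move $w$ supported on $X$ with $w(f)\ne0$. Every step of a path from its positive part to its negative part is then a move supported on $X$. Some step $w'$ has $w'(f)\neq0$, and its degree is at least $|w'(f)|\ge D$.
\end{proof}

Boolean gates define faces. Writing $\oplus$ for addition modulo two, we have the following standard nonnegative quadratic functions.
\[
\begin{array}{l|l|l}
\mbox{zero set} & \mbox{function} & \mbox{graph}\\ \hline
y=a & (y-a)^2 & \mbox{an edge}\\
y=ab & ab-2ay-2by+3y & \mbox{a triangle}\\
y=a\oplus b,\ c=ab & (a+b-y-2c)^2 & K_4
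\end{array}
\]
Complementing variables gives the gates $a\vee b$ and $a(1-b)$, and the functions $y$ and $1-y$ give constants. A circuit therefore yields a graph with a face whose rows correspond bijectively to the values of the inputs. On this face each vertex is a Boolean function of the inputs.

If the circuit is drawn without crossings, this graph is planar: wires become edges, gates become triangles, and the extra vertex $c$ of a $\oplus$-gate goes inside its triangle. A crossing of two wires $a$ and $b$ can be replaced by the planar arrangement of three gates $s=a\oplus b$, $a\oplus s=b$, $b\oplus s=a$ \cite{Mc}. Faces with crossover gadgets were used in \cite{AFHMS} to study the extension complexity of correlation polytopes.

The next lemma imposes linear equations of our choice on a face. It is a variant of the Lawrence lifting \cite[Chapter 7]{St}. Until Section 3.2 we need only the case $q=0$.

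\begin{lem}\label{apex}
Let $X$ be a face of a graph $H$, let $O,O'\subseteq V(H)$, and let $\tau_1,\dots,\tau_q\in V(H)$. Form $G$ from $H$ by adding a vertex $z$ adjacent to all of $O$ and, for each $j$, a triangle $z,\tau_j,z_j$ whose new vertex $z_j$ is adjacent to all of $O'$. Let $\Phi$ be the set of $\varphi\in\ZZ^X$ with
\[ \varphi(1)=\varphi(o)=\varphi(\tau_j)=\varphi(\tau_jo')=0\qquad(o\in O,\ o'\in O',\ 1\le j\le q). \]
Suppose that $b\in V(H)$ and that $\varphi(b)$ is divisible by $D$ for all $\varphi\in\Phi$ and is nonzero for at least one. Then $\mu(G)\ge2D$.
\end{lem}

\begin{proof}
The rows which restrict to $X$ and satisfy $z_j=z\tau_j$ for all $j$ form a face of $G$. We identify it with $X\times\{0,1\}$, the last coordinate being $z$. Let $w$ be a move supported on this face and put $\varphi(x)=w(x,1)$. Applying $w$ to $z$, $zo$, $z_j$ and $z_jo'$ shows that $\varphi\in\Phi$. The indicator function $f=1-z-b+2zb$ of the event $z=b$ satisfies $w(f)=2\varphi(b)$.

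Conversely, given $\varphi\in\Phi$, put $w(x,1)=\varphi(x)$ and $w(x,0)=-\varphi(x)$. Then $w$ annihilates $Q(H)$. Each remaining generator of $Q(G)$ agrees on the face with one of $z$, $zo$, $z\tau_j$, $z\tau_jo'$, so $w$ is a move. Now apply Lemma~\ref{face}.
\end{proof}

\subsection{A Chain of Doublings}

Let $H_r$ have vertices $a_0,\dots,a_r$ and $c_i,d_i,e_i$ for $1\le i\le r$. Its edges are those of the triangles $\{a_{i-1},d_i,e_i\}$ and the complete graphs on $\{d_i,e_i,a_i,c_i\}$. Let $G_r$ be $H_r$ with a further vertex $z$ adjacent to every $d_i$ and $e_i$.

\begin{thm}\label{three}
The graph $G_r$ is planar, has $4r+2$ vertices and tree width three, and satisfies $\mu(G_r)\ge2^{r+1}$.
\end{thm}

\begin{proof}
Draw $a_i$ at $(2i,0)$, draw $d_i,e_i$ at $(2i-1,\pm1)$, and put $c_i$ inside the triangle $d_ie_ia_i$. All the $a_i,d_i,e_i$ lie on the outer boundary, so $G_r$ is planar. The bags $\{z,a_{i-1},d_i,e_i\}$ and $\{z,d_i,e_i,a_i\}$ form a path. Attaching the bags $\{d_i,e_i,a_i,c_i\}$ gives a tree decomposition of width three. This is optimal because $G_r$ contains $K_4$.

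Let $X_r$ be the face of $H_r$ defined by
\[ a_{i-1}=d_ie_i,\qquad a_i=d_i\oplus e_i,\qquad c_i=d_ie_i\qquad(1\le i\le r). \]
On $X_r$ we have $d_i+e_i=a_i+2a_{i-1}$. Hence every $\varphi\in\ZZ^{X_r}$ with $\varphi(1)=\varphi(d_i)=\varphi(e_i)=0$ for all $i$ satisfies $\varphi(a_r)=(-2)^r\varphi(a_0)$.

By Lemma~\ref{apex}, it remains to find such a $\varphi$ with $\varphi(a_0)=1$. On $X_0=\{0,1\}$ take $\varphi=[1]-[0]$, where brackets denote unit vectors. Given $\varphi$ on $X_{i-1}$, put $s=\varphi(a_{i-1})$ and extend each row by $d_i=e_i=a_{i-1}$. Then subtract
\[ s\bigl([\mathbf 0,10]+[\mathbf 0,01]-2[\mathbf 0,00]\bigr), \]
where $\mathbf 0$ is the zero row of $X_{i-1}$ and the last two digits are $d_i,e_i$. The result is supported on $X_i$, has the same restriction to $X_{i-1}$, and annihilates $d_i$ and $e_i$.
\end{proof}

\begin{exmp}
For $r=2$, with columns $d_1,e_1,d_2,e_2$, the vector $\varphi$ in tableau notation is
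\[
\left[\begin{array}{cccc}1&1&0&0\\0&0&1&0\\0&0&1&0\\0&0&0&1\\0&0&0&1\end{array}\right]-
\left[\begin{array}{cccc}1&0&1&1\\0&1&1&1\\0&0&0&0\\0&0&0&0\\0&0&0&0\end{array}\right].
\]
Here $\varphi(a_0)=1$ and $\varphi(a_2)=4$. The planar graph $G_2$ has ten vertices and Markov width at least eight.
\end{exmp}

The same graphs disprove Conjecture (D).

\begin{cor}\label{edge}
For each $0<\varepsilon<1$ there are planar graphs $G$ of tree width three, with $\mu(G)$ arbitrarily large, which have an edge $e$ such that $\mu(G\setminus e)\ge\mu(G)^{2-\varepsilon}$.
\end{cor}

\begin{proof}
Adding edges $za_i$ to $G_r$ preserves the drawing and the tree decomposition above. Let $G_r^*$ be $G_r$ with $za_0$ and $za_r$ added, and put $g(r)=\mu(G_r^*)$. For $r\geq3$ it contains $G_{r-2}$ as an induced subgraph, so $g(r)\ge2^{r-1}$.

Let $G$ be $G^*_{2r}$ with the edge $e=za_r$ added. Then $G$ consists of two copies of $G^*_r$ glued along $e$. So $\mu(G)=g(r)$ and $\mu(G\setminus e)=g(2r)$. If $g(2r)<g(r)^{2-\varepsilon}$ held for all large $r$, we would have $\log g(2^j)=O((2-\varepsilon)^j)$, contrary to $\log g(2^j)\geq 2^j-1$.
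\end{proof}

Sturmfels and Sullivant \cite[Section 4]{SS} identified $I_G$ with the cut ideal of the graph obtained by joining a new vertex to all of $G$. So Corollary~\ref{edge} also disproves their conjectures that the generating degree of cut ideals is monotone under edge deletion and under minors \cite[Conjectures 3.1 and 3.4]{SS}.

\section{Planar Graphs and Graphs of Larger Tree Width}

Each step of the chain above gains a factor of two. We now gain a factor of $2^{r-1}$ per step, still with a bounded number of vertices per step on average. The idea of chaining together many Fourier coefficients of a single function on a cube comes from H\aa stad's threshold gates with large weights \cite{Ha} and the ill-conditioned matrices of Alon and V\~u \cite{AV}.

Fix $r\ge2$ and put
\[ N=\binom{3r}{r},\qquad M=(-2)^{r-1},\qquad \mathcal B=\{T\subseteq[3r]:|T|\le r\}. \]
Then $3^r\le N\le8^r$. Also $|\mathcal B|\le2N$, because $\binom{3r}{j-1}\le\frac12\binom{3r}{j}$ for $j\le r$. For bits $x_1,\dots,x_{3r}$, let $x^S$ be the product and $x^{\oplus S}$ the parity of the $x_i$ with $i\in S$. Expanding $1-2x^{\oplus S}=\prod_{i\in S}(1-2x_i)$ gives
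\begin{equation}\label{parity}
x^{\oplus S}=\sum_{\emptyset\ne T\subseteq S}(-2)^{|T|-1}x^T .
\end{equation}
For $|S|=r$, this says that $x^{\oplus S}$ equals $Mx^S$ modulo monomials of degree less than $r$. Let $\mathbf 1_T$ be the indicator vector of $T$. We will also use that
\begin{equation}\label{unitri}
\mbox{the matrix }\bigl(x^S(\mathbf 1_T)\bigr)_{S,T\in\mathcal B}\mbox{ is unitriangular.}
\end{equation}

\subsection{Planar Graphs}

A {\bf link} between two functions $f$ and $g$ computed by a circuit consists of a new input $\xi$, the function $c=f\vee g\vee\xi$, and the two outputs $c(1-f)=c-f$ and $c(1-g)=c-g$. If an integer vector $\varphi$ on the inputs annihilates both outputs, then $\varphi(f)=\varphi(g)$.

Conversely, suppose that $\varphi(f)=\varphi(g)$ and that $f$ and $g$ vanish at the zero input. Let $\psi$ be the unit vector at the input where only $\xi$ equals one, minus the unit vector at the zero input. Then $\psi(c)=1$, and $\psi$ annihilates every function not depending on $\xi$. Adding a suitable multiple of $\psi$ makes $\varphi$ annihilate both outputs. We call this {\bf correcting} the link.

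Now take $R\geq 1$ disjoint blocks of $3r$ input bits, and put $L=RN$. Let $a_1,\dots,a_L$ be the monomials $x^S$ with $|S|=r$ in the various blocks, in an order to be fixed in Lemma~\ref{layout}. Let $b_i$ be the parity corresponding to $a_i$. Consider a circuit which computes all these functions and has the following outputs:
\begin{itemize}
\item the monomials $x^T$ with $|T|<r$ in every block, including the constant $1$;
\item the two outputs of a link between $b_i$ and $a_{i+1}$, for each $i<L$.
\end{itemize}
Call an integer vector on the inputs {\bf balanced} if it annihilates all outputs.

\begin{lem}\label{amplify}
Every balanced $\varphi$ satisfies $\varphi(b_L)=M^L\varphi(a_1)$, and some balanced $\varphi$ has $\varphi(a_1)=1$.
\end{lem}

\begin{proof}
By \eqref{parity}, a balanced vector has $\varphi(b_i)=M\varphi(a_i)$. The links give $\varphi(a_{i+1})=\varphi(b_i)$. This proves the first claim.

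For each block, use \eqref{unitri} to choose an integer vector supported on the points $\mathbf 1_T$, $T\in\mathcal B$, of that block, with all other inputs zero. Choose it to annihilate the monomials of degree less than $r$ and to take the value $M^{i-1}$ on each $a_i$ of the block. It annihilates all monomials and parities of the other blocks. The sum $\varphi$ of these $R$ vectors has $\varphi(b_i)=M^i=\varphi(a_{i+1})$. Correcting the links makes it balanced.
\end{proof}

\begin{lem}\label{layout}
For a suitable order of the $a_i$, such a circuit is realized by a plane graph $H$ with $O(L)$ vertices, tree width $O(r)$, and all outputs on the outer boundary.
\end{lem}

\begin{proof}
Draw the blocks side by side. Each block starts at the top with the constants $(x^\emptyset,x^{\oplus\emptyset})=(1,0)$ and continues downward through $3r$ horizontal strips.

Strip $i$ receives from above the pair of wires $(x^S,x^{\oplus S})$ for each $S\subseteq[i-1]$ with $|S|\le r$. It has one cell for each such pair. The input $x_i$ runs horizontally through the cells of the strip, crossing their vertical wires. The cell of $S$ passes its pair downward. If $|S|<r$, it also sends down the adjacent pair $(x^Sx_i,\,x^{\oplus S}\oplus x_i)$. The number of cells in a block is
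\[ \sum_{i=0}^{3r-1}\sum_{j=0}^r\binom ij=\sum_{j=1}^{r+1}\binom{3r}{j}\le4N . \]

Number the pairs $(a_i,b_i)$ from left to right as they leave the blocks. Below all the blocks draw one last strip, with a cell for each arriving pair. A cell with $|S|<r$ passes $x^S$ to the bottom as an output. The cell of $(a_i,b_i)$ receives $b_{i-1}$ from the left if $i>1$, links it to $a_i$, and passes the two outputs to the bottom. If $i<L$, it also sends $b_i$ to the right, across any intervening cells with $|S|<r$.

Each cell has a bounded number of gates and crossings, and there are no crossings outside the cells. Replacing the crossings as in Section 2.1 gives a plane graph $H$ with $O(L)$ vertices and all outputs on the outer boundary.

Every vertex of a cell is within bounded distance of a wire entering that cell from above. So every vertex is within distance $O(r)$ of one of the constants at the top, and these lie on the outer boundary. Joining a new vertex to them gives a planar graph of radius $O(r)$. A planar graph of radius $\rho$ has tree width at most $3\rho+1$ \cite{RoS}, so $\tw(H)=O(r)$.
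\end{proof}

Apply Lemma~\ref{apex} with $O$ the set of outputs, $q=0$ and $b=b_L$. The new vertex $z$ can be drawn in the outer region, and we obtain the following.

\begin{prop}\label{planar}
For $r\ge2$ and $R\ge1$ there is a planar graph $G$ with $O(RN)$ vertices, tree width $O(r)$, and $\log\mu(G)\ge(r-1)RN$.
\end{prop}

\subsection{Reusing a Circuit}

Without planarity, a bounded number of new vertices lets us run through the whole circuit once more.

\begin{prop}\label{tags}
For $r\ge2$ and $R,q\ge1$ there is a graph $G$ with $O(RN+q)$ vertices, tree width $O(r+q)$, and $\log\mu(G)\ge(r-1)RNq$.
\end{prop}

\begin{proof}
Add to the circuit of $H$ new inputs $\tau_1,\dots,\tau_q$ and gates computing $\tau_ja_1$ and $\tau_jb_L$. For each $j<q$, add a link between $\tau_jb_L$ and $\tau_{j+1}a_1$. Apply Lemma~\ref{apex} to the enlarged graph, with $O'$ the outputs of $H$, with $O$ the outputs of the new links, and with $b=\tau_qb_L$. The resulting graph $G$ consists of $H$ and $O(q)$ further vertices, which gives the bounds on its size and tree width.

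Let $\varphi\in\Phi$. The part of $\varphi$ with $\tau_j=1$, restricted to the inputs of $H$, is balanced. Thus $\varphi(\tau_jb_L)=M^L\varphi(\tau_ja_1)$. The new links give $\varphi(\tau_{j+1}a_1)=\varphi(\tau_jb_L)$. Therefore
\[ \varphi(\tau_qb_L)=M^{Lq}\varphi(\tau_1a_1). \]

To make this nonzero, take a balanced $\varphi_0$ with $\varphi_0(a_1)=1$. Place $M^{L(j-1)}\varphi_0$ on the inputs where $\tau_j=1$ and all other new inputs vanish. Sum over $j$ and correct the new links. The result lies in $\Phi$ and has $\varphi(\tau_1a_1)=1$. Lemma~\ref{apex} now applies with $D=|M|^{Lq}$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{main}]
By Theorem~\ref{known}(a), we may pad a graph with isolated vertices. If $k$ is less than a suitable constant $k_0$, both bounds follow from Theorem~\ref{three}, or from $\mu\ge2$ when $n<6$.

For $k\ge k_0$, let $C\geq1$ bound the implied constants in Propositions~\ref{planar} and~\ref{tags}, and choose
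\[ q=\Bigl\lfloor\frac k{2C}\Bigr\rfloor,\qquad r=\Bigl\lfloor\min\Bigl\{\frac k{2C},\ \frac13\log\frac n{2C}\Bigr\}\Bigr\rfloor,\qquad R=\Bigl\lfloor\frac n{2CN}\Bigr\rfloor . \]
If $k_0$ is large, then $q\geq 1$ and $r\ge2$. Since $N\le8^r\le n/2C$, we also have $R\ge1$. Both propositions give graphs with at most $n$ vertices and tree width at most $k$. Finally $RN=\Omega(n)$, $q=\Omega(k)$ and $r-1=\Omega(\min\{k,\log n\})$.
\end{proof}

\section{An Upper Bound for All Graphs}

A graph of tree width at most $k$ has at most $kn$ edges, and a planar graph has at most $3n$. So the following theorem completes the proof of Theorem~\ref{main}.

\begin{thm}\label{upper}
If $G$ has $n\ge2$ vertices, $e$ edges and tree width at most $k$, where $k\ge1$, then
\[ \log\mu(G)=O\bigl((n+e)\min\{k,\log n\}\bigr). \]
\end{thm}

Say that two tables $u,v$ in the same fiber {\bf split} if they are connected by moves of degree two to tables $u'+u''$ and $v'+v''$, respectively, where all four summands are nonzero and $u',v'$ lie in the same fiber. Then $u'',v''$ also lie in the same fiber. By induction on the degree, if every pair of degree greater than $D\ge2$ splits, then $\mu(G)\le D$.

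We use the Steinitz lemma in the form proved in \cite{GS}. It implies that any list of vectors in $[0,1]^d$ with mean $\bar m$ can be ordered so that, for every $i$, the sum of the first $i$ vectors is within $d$ of $i\bar m$ in each coordinate. Combining this with the pigeonhole principle is a familiar technique in integer programming \cite{EW}, and it gives the bound with $\log n$. To get the bound with $k$, we reorder a table separately in each bag.

Fix a rooted tree decomposition of $G$ with bags $V_P$. Let $S_P$ be the intersection of $V_P$ with the parent bag, taken to be empty at the root. We assign to each node $P$ a list of functions on $\{0,1\}^{V_P}$, called its {\bf features}. Each vertex of $G$, and each product along an edge, is assigned to one bag containing it. In addition, for every child $P'$ of $P$, the indicator functions of the $2^{|S_{P'}|}$ values on $S_{P'}$ are features of $P$.

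\begin{lem}\label{steinitz}
Suppose that $|S_P|\le s$ for all $P$, that each node has at most $d$ features, and that there are $t$ features in all. Then $\mu(G)\le K^{2t}$, where $K=2^s(2d+1)+1$.
\end{lem}

\begin{proof}
Let $u$ be a table of degree $h$. Working down from the root, we build a sequence of $h$ rows with the same restriction as $u$ to every bag.

At the node $P$, consider each $c\in\{0,1\}^{S_P}$. List the restrictions to $V_P$ of those rows of $u$ which equal $c$ on $S_P$. Order this list by the Steinitz lemma, applied to the vectors of features of $P$. Let $\bar m_c(f)\in[0,1]$ be the mean of the feature $f$ on the list, or zero if the list is empty. The partial rows built so far have the same restriction to $S_P$ as $u$. Extend the $j$th of them having the value $c$ by the $j$th member of the list. This is consistent because $V_P$ meets the earlier bags only in $S_P$.

For a function $f$ on a bag, let $\epsilon_f(i)$ be the sum of $f$ over the first $i$ rows, minus $\frac ih u(f)$. Write $\epsilon_c$ when $f$ is the indicator function of $c$. Adding the Steinitz bounds over all $c$, and using $u(f)=\sum_cu(c)\bar m_c(f)$, gives
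\[ \Bigl|\epsilon_f(i)-\sum_c\epsilon_c(i)\,\bar m_c(f)\Bigr|\le2^sd \]
for every feature $f$ of $P$. At the root there is a single $c$, and $\epsilon_c=0$. At any other node, the indicator functions of the $c$ are features of the parent. Once the integers $\lfloor\epsilon_c(i)\rfloor$ are given, $\epsilon_f(i)$ is confined to an interval of length $2^s(2d+1)$ which does not otherwise depend on $i$. This leaves at most $K$ values for $\lfloor\epsilon_f(i)\rfloor$. Hence, as $i$ varies, the vector of all the $\lfloor\epsilon_f(i)\rfloor$ takes at most $K^t$ values.

Do the same for a second table $v$ in the fiber of $u$, obtaining numbers $\epsilon'_f(i)$. If $h>K^{2t}$, there are $0\le i<j<h$ at which both vectors of integer parts repeat. Let $f$ be a vertex or a product along an edge. Since $u(f)=v(f)$, the difference between the sums of $f$ over the first $i$ rows of the two sequences is $\epsilon_f(i)-\epsilon'_f(i)$. This is an integer, so it equals $\lfloor\epsilon_f(i)\rfloor-\lfloor\epsilon'_f(i)\rfloor$. It therefore has the same value at $i$ and at $j$.

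Thus rows $i+1,\dots,j$ of the two sequences form tables in the same fiber. By Theorem~\ref{known}(c), the pair $u,v$ splits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
If $2^k>n$, apply Lemma~\ref{steinitz} to a single bag, with $s=0$ and $d=t=n+e$.

Suppose that $2^k\le n$. Take a rooted tree decomposition of width at most $k$ with $O(n)$ nodes, each having at most two children \cite{Klo}. Repeatedly cut off a minimal rooted subtree with at least $2^k$ nodes. This partitions the tree into $O(n/2^k)$ connected pieces, each with fewer than $2^{k+1}$ nodes.

Merge each piece into a single bag. In the new decomposition $|S_P|\le k+1$, and each node has $2^{O(k)}$ vertices and children. So we may take $s=k+1$ and $d=2^{O(k)}$, while
\[ t\le n+e+O(n/2^k)\cdot2^{k+1}=O(n+e). \]
Lemma~\ref{steinitz} gives $\log\mu(G)=O(k(n+e))$.
\end{proof}

\section{Complete Graphs and Bipartite Graphs}

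\subsection{Complete Graphs}

By Corollary~\ref{edge}, lower bounds do not pass automatically from a graph to a supergraph. They do pass to a complete graph of about twice the size.

\begin{lem}\label{embed}
If $G$ has $n$ vertices, then $\mu(G)\le\mu(K_{2n+1})$.
\end{lem}

\begin{proof}
Let $G$ have vertex set $[n]$, and call the vertices of $K_{2n+1}$ by the names $x_i$, $y_i$ and $g$. The functions
\[ (1-g)(1-y_i),\qquad x_i(1-y_i),\qquad (1-g)(1-y_i)(1-y_j)+gy_iy_j\quad(ij\in E(G)) \]
are nonnegative and have degree at most two, since the cubic terms cancel. They define a face $X$. Its rows with $g=0$ have $y=\mathbf 1$ and $x$ arbitrary. Its rows with $g=1$ have $x\le y$, and $y$ is the indicator vector of an independent set of $G$.

For a vector $U$ supported on $X$, let $\rho(U)$ be the part with $g=0$, restricted to the coordinates $x$. On $X$ we have $(1-g)x_ix_j=x_ix_j$ for every edge $ij$ of $G$. The functions $1-g$ and $(1-g)x_i$ also lie in $Q(K_{2n+1})$. So $\rho$ sends moves supported on $X$ to moves for $G$, without increasing the degree.

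For each nonedge $ij$, let $\kappa_{ij}$ be supported on the four rows with $g=1$ and $y=\mathbf 1_{\{i,j\}}$, with coefficients $(-1)^{x_i+x_j}$. It takes the value $1$ on $x_ix_j$ and annihilates every other monomial of degree at most two.

Let $u,v$ be tables in the same fiber of $G$, regarded as tables on $X$ with $g=0$. Put $\kappa=\sum(u-v)(x_ix_j)\,\kappa_{ij}$, summed over the nonedges, and let $\kappa^+$ and $\kappa^-$ be its positive and negative parts. Then $u+\kappa^-$ and $v+\kappa^+$ lie in the same fiber of $K_{2n+1}$, and this whole fiber is supported on $X$. Applying $\rho$ to a path between them gives a path from $u$ to $v$ whose moves have degree at most $\mu(K_{2n+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}(a)]
Theorem~\ref{upper} gives both upper bounds. Theorem~\ref{main}(a) with $k=n-1$ and Lemma~\ref{embed} give the lower bound for $K_n$. Contracting a perfect matching of $K_{n,n}$ yields $K_n$, so $\mu(K_{n,n})\ge\mu(K_n)$.
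\end{proof}

Although Conjecture (B) fails, large tree width does force large Markov width.

\begin{cor}
There is a constant $c>0$ such that $\log\mu(G)\ge c\,\tw(G)^c$ for every graph $G$.
\end{cor}

\begin{proof}
Here ``minor'' has its usual meaning, and an induced minor is obtained by vertex deletions and edge contractions only. By the polynomial grid minor theorem \cite{CT}, $G$ has a square grid minor of side $t(2t+1)$ with $t=\tw(G)^{\Omega(1)}$, provided that $\tw(G)$ is large. By \cite[Section 3]{Ca}, $G$ then has $K_t$ as a minor or the $t\times t$ grid as an induced minor. A complete minor is always an induced minor. The grid contains every planar graph on at most $t/28$ vertices as an induced minor \cite[Section 2]{Ca}. In both cases $\log\mu(G)=\Omega(t)$, by Theorems~\ref{known}(a), \ref{complete}(a) and~\ref{three}.
\end{proof}

\subsection{Complete Bipartite Graphs}

We call the $m$ vertices on one side of $K_{m,n}$ {\bf hubs} and the other $n$ vertices {\bf leaves}. The restriction of a table to the hubs is its {\bf hub table}. For the lower bound, different leaves will impose different congruences on a single parameter of the hub table. The next lemma supplies the moduli. We use the notation of Section 3 with $r\ge3$ odd, so that $M=2^{r-1}$, and we put $d=|\mathcal B|+M\le3N$.

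\begin{lem}\label{moduli}
For every integer $p$ with $M^N\le p<2M^N$ there are nonzero vectors $g_1,\dots,g_d\in\{0,\pm1\}^d$ such that the first unit vector has order exactly $p$ in $\ZZ^d/\langle g_1,\dots,g_d\rangle$.
\end{lem}

\begin{proof}
Write $p=M^N+\sum_{i=1}^Np_iM^{N-i}$ with $0\le p_i<M$. Name the unit vectors $\gamma_1,\dots,\gamma_M$ and $\beta_T$ for $T\in\mathcal B$. For a function $f$ on $\{0,1\}^{3r}$, put $\langle f\rangle=\sum_{T\in\mathcal B}f(\mathbf 1_T)\beta_T$. By \eqref{unitri}, the $\langle x^T\rangle$ with $T\in\mathcal B$ form a basis of the lattice spanned by the $\beta_T$. Also $\langle x^S\rangle=\beta_S$ when $|S|=r$.

List the $r$-element sets as $S_1,\dots,S_N$, interpret $\beta_{S_{N+1}}$ as zero, and impose the relations
\begin{gather*}
\langle x^T\rangle=0\quad(|T|<r),\qquad\gamma_j=\gamma_1\quad(2\le j\le M),\qquad\beta_{S_1}=\gamma_1,\\
\beta_{S_{i+1}}=\langle x^{\oplus S_i}\rangle+\gamma_1+\dots+\gamma_{p_i}\quad(1\le i\le N).
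\end{gather*}
These are $d$ nonzero relations with coefficients in $\{0,\pm1\}$. By \eqref{parity}, the last family reduces to $\beta_{S_{i+1}}=M\beta_{S_i}+p_i\gamma_1$. Eliminating the $\beta_{S_i}$ leaves the single generator $\gamma_1$ and the single relation $p\gamma_1=0$.
\end{proof}

\begin{prop}\label{biplower}
Let $T$ be the least common multiple of the integers $p$ with $M^N\le p<2M^N$. Then $\mu(K_{4d+1,n})\ge T$ for all large $n$.
\end{prop}

\begin{proof}
Write the values of the hubs as $(\pi,\lambda,\lambda',y,\alpha)$, where $\pi,\lambda,\lambda',y\in\{0,1\}^d$ and $\alpha\in\{0,1\}$. Let $e_i$ denote the unit vectors of $\ZZ^d$. Put
\[ X=\{(e_i,\lambda,\lambda',y,0):i\in[d],\ \lambda,\lambda'\in\{0,1\}^d,\ y\in\{\lambda,\lambda'\}\},\qquad Z_{ab}=(0,0,0,be_1,a) \]
for $a,b\in\{0,1\}$. For $0\le t\le T$ define the hub table
\[ \nu_t=\kappa\sum_{x\in X}[x]+t\bigl([Z_{00}]+[Z_{11}]\bigr)+(T-t)\bigl([Z_{01}]+[Z_{10}]\bigr), \]
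where $\kappa$ is a sufficiently large even integer. We construct a fiber whose hub tables are exactly $\nu_0$ and $\nu_T$.

For each $p$, take the vectors $g_i$ of Lemma~\ref{moduli}, with positive and negative parts $g_i^+$ and $g_i^-$. Choose integers $c_i$ with $Te_1=\sum_ic_ig_i$. Let $\operatorname{val}$ be the linear function which reads $2d$ bits as a binary number, and define an affine function of the hubs by
\[ \ell_p=\sum_i\operatorname{val}(g_i^+,g_i^-)\,\pi_i-\operatorname{val}(\lambda,\lambda')+\alpha-\tfrac12\Bigl(1-\sum_i\pi_i\Bigr). \]
Its zeros in $X$ are exactly the $2d$ points $P_i^\pm=(e_i,g_i^+,g_i^-,g_i^\pm,0)$, and $\ell_p(Z_{ab})=a-\frac12$.

We define tables $u_0$ and $u_T$ with hub tables $\nu_0$ and $\nu_T$, using two kinds of leaves.
\begin{itemize}
\item For each $x\in X$, a leaf $\delta_x$ equals one exactly in the $\kappa$ rows with hub value $x$.
\item For each $p$, a leaf $\omega_p$ equals one where $\ell_p>0$ and zero where $\ell_p<0$. Among the rows with hub value $P_i^\pm$, it equals one in $\kappa/2$ rows of $u_0$ and in $\kappa/2\mp c_i$ rows of $u_T$.
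\end{itemize}
Consider the rows with $\omega_p=1$. Their number is the same in the two tables, and the sum of their hub values changes by
\[ T(Z_{11}-Z_{10})-\sum_ic_i(P_i^+-P_i^-)=\Bigl(0,0,0,Te_1-\sum_ic_ig_i,0\Bigr)=0. \]
The other marginals clearly agree, so $u_0$ and $u_T$ lie in the same fiber.

Let $u$ be any table in this fiber. The marginals at $\delta_x$ force at least $\kappa$ rows to have hub value $x$. The one-way marginals of the hubs force the remaining $2T$ rows to have hub values $Z_{ab}$, with $a=1$ in $T$ of them and $b=1$ in $T$ of them. So the hub table of $u$ is some $\nu_t$.

Fix $p$. The function $\omega_p\ell_p$ belongs to $Q(K_{4d+1,n})$, and $\nu_t(\max\{\ell_p,0\})$ does not depend on $t$. Hence
\[ u(\omega_p\ell_p)=u_0(\omega_p\ell_p)=\nu_0(\max\{\ell_p,0\})=u(\max\{\ell_p,0\}). \]
Since $\omega_p\ell_p\le\max\{\ell_p,0\}$, every row of $u$ has $\omega_p=1$ if $\ell_p>0$ and $\omega_p=0$ if $\ell_p<0$. Let $\kappa/2+n_i^\pm$ be the number of rows of $u$ with hub value $P_i^\pm$ and $\omega_p=1$. The marginal of $\omega_p\pi_i$ gives $n_i^++n_i^-=0$. The marginals of $\omega_py_1,\dots,\omega_py_d$ then give
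\[ te_1+\sum_in_i^+g_i=0 . \]
By Lemma~\ref{moduli}, $p$ divides $t$.

This holds for every $p$, so $t\in\{0,T\}$. Any path from $u_0$ to $u_T$ contains a step which changes the hub table from $\nu_0$ to $\nu_T$, and this step has degree at least $T$. Theorem~\ref{known}(a) allows us to add further leaves.
\end{proof}

For the upper bound we need a small piece of the hub table which can be split off for all leaves at once. Klein \cite{Kl} solves a problem of this kind for general two-stage stochastic integer programs. Here we get a sharper bound from the small size of the relevant determinants, together with the rounding device of Frank and Tardos \cite{FT}.

\begin{prop}\label{bipupper}
For $m\ge2$ and all $n\geq1$ we have $\log\mu(K_{m,n})\le2^{O(m\log m)}$.
\end{prop}

\begin{proof}
Let $I=\{0,1\}^m\times\{+,-\}$ and $s=|I|=2^{m+1}$. Let $A$ be the $(m+1)\times s$ matrix whose column $(x,\pm)$ is $\pm(1,x)$. Define
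\[ \Delta=(2s)!,\quad K=(4s\Delta)^s,\quad\Lambda=((m+1)!)!,\quad\theta=\Lambda K,\quad E=4s^2\Delta\theta . \]
Every nonzero minor of $A$ has absolute value at most $(m+1)!$ and so divides $\Lambda$. Since $\log(sKE)\le2^{O(m\log m)}$, it suffices to show that any two tables $u,v$ in the same fiber, of degree greater than $sKE$, split.

Let $\nu\in\NN^I$ consist of the hub tables of $u$ and $v$, placed on the indices with signs $+$ and $-$ respectively. Then $\|\nu\|_\infty>2KE$. For each leaf $j$ write $\nu=f_j+g_j$, where $f_j$ counts the rows in which that leaf equals one. Equality of the marginals says that $Af_j=Ag_j=0$. Thus $B(f_j,g_j)=(\nu,0,0)$, where $B$ is the matrix of the map
\[ (f,g)\longmapsto(f+g,Af,Ag). \]
It has $2s$ columns, at most $2s$ rows, and entries in $\{0,\pm1\}$.

Call a coordinate of $(f_j,g_j)$ {\bf large} if it is at least $\theta$. Let $C_j$ be the real cone generated by the columns of $B$ at the large coordinates. By Cramer's rule, $C_j$ is defined by inequalities $c\cdot\xi\ge0$ with $c$ integral and $\|c\|_\infty\le\Delta$. Each such inequality satisfies $c\cdot(\nu,0,0)\ge-E$, because each of the at most $2s$ other coordinates contributes at least $-2s\Delta\theta$.

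By Dirichlet's theorem on simultaneous approximation, there are an integer $1\le t\le K$ and a vector $\rho\in\ZZ^I$ with
\[ \Bigl\|\frac{t\nu}{\|\nu\|_\infty}-\rho\Bigr\|_\infty\le\frac1{4s\Delta}. \]
In particular $\rho\geq0$ and $\|\rho\|_\infty=t$. For each of the inequalities above,
\[ c\cdot(\rho,0,0)\ge-\frac{KE}{\|\nu\|_\infty}-\frac14>-1 . \]
The left side is an integer, so it is nonnegative. Hence $(\rho,0,0)\in C_j$ for every $j$.

Put $\nu'=\Lambda\rho$, so that $0<\|\nu'\|_\infty\le\theta<\|\nu\|_\infty$. For each $j$, consider the nonnegative real solutions of $B(f',g')=(\nu',0,0)$ supported on the large coordinates. They form a nonempty polytope. Let $(f_j',g_j')$ be a vertex. The coordinates of $f'_j$ lying strictly between $0$ and the corresponding coordinate of $\nu'$ index linearly independent columns of $A$. All other coordinates of $f_j'$ are multiples of $\Lambda$. Since $Af'_j=0$, Cramer's rule shows that $f_j'$ is integral, and so is $g'_j$. Their entries are at most $\theta$, so $f'_j\le f_j$ and $g'_j\le g_j$.

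All the pairs $(f'_j,g'_j)$ have the same sum $\nu'$. They can therefore be assembled into tables $u'$ and $v'$ on $K_{m,n}$, coming from the indices with signs $+$ and $-$. These lie in the same fiber because $Af'_j=Ag'_j=0$. In the same way, the pairs $(f_j-f'_j,g_j-g'_j)$ give tables $u''$ and $v''$ in a common fiber. All four tables are nonzero, since $0\ne\nu'\ne\nu$. Finally, $u'+u''$ and $v'+v''$ have the same restrictions as $u$ and $v$ to each bag consisting of the hubs and one leaf. By Theorem~\ref{known}(c), the pair $u,v$ splits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}(b)]
The upper bound is Proposition~\ref{bipupper}. For bounded $m$, the lower bound follows from $\mu(K_{2,2})=4$. For large $m$, choose the largest odd $r$ with $12N+1\le m$. Then $N=\Theta(m)$, $r=\Theta(\log m)$ and $4d+1\le m$.

Every positive integer up to $M^N$ has a multiple $p$ with $M^N\le p<2M^N$, and so divides the number $T$ of Proposition~\ref{biplower}. The least common multiple of $1,\dots,h$ is at least $2^h$ for $h\ge7$ \cite{Na}. Hence
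\[ \log\log T\ge\log M^N=(r-1)N=\Omega(m\log m). \]
Proposition~\ref{biplower} and Theorem~\ref{known}(a) finish the proof.
\end{proof}

Our arguments do not determine the constants in the exponents. They also do not say which subclasses of the graphs of tree width three have bounded Markov width. We close with these two questions.

\begin{prob}
Does $\log\mu(K_n)/(n^2\log n)$ converge, and if so, to what limit?
\end{prob}

\begin{prob}
Which minor-closed classes of graphs have bounded Markov width? Such a class must have bounded tree width and must exclude some $G_r$.
\end{prob}

\end{document}
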